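\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\PSL}{\mathop{\mathrm{PSL}}\nolimits}
\newcommand{\PSU}{\mathop{\mathrm{PSU}}\nolimits}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\Out}{\mathop{\mathrm{Out}}\nolimits}
\newcommand{\rad}{\mathop{\mathrm{rad}}\nolimits}
\newcommand{\pow}{\mathop{\mathrm{pow}}\nolimits}

\begin{document}

\title{Recognition of groups of Lie type by the Gruenberg--Kegel graph and the $abc$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gruenberg--Kegel graph $\Gamma(G)$ of a finite group $G$ joins two prime divisors $r$ and $s$ of $|G|$ when $G$ has an element of order $rs$. The graph of a group of Lie type need not single out the defining characteristic, and this is a basic obstacle to recognizing such groups by their graphs. Taking the $abc$ conjecture as our only hypothesis, we prove the following.
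\begin{itemize}
\item Let $S$ be a simple classical group of sufficiently large dimension over any finite field. Every group with the same graph as $S$ has exactly one non-abelian composition factor, and this factor is $S$, up to interchanging $B_n(q)$ and $C_n(q)$.
\item There is an absolute bound for the number of simple groups having the same graph as a given non-alternating simple group. This answers Vasil'ev's Problem~16.26 of the Kourovka Notebook for such groups. The full problem is equivalent to the boundedness of the gaps between sums of two distinct odd primes.
\item If only finitely many groups have a given graph, then the number of their socles is bounded by an absolute constant.
\item Apart from finitely many exceptions, the graph of $E_8(q)$ determines $q$.
\end{itemize}
\end{abstract}

\section{Introduction}

All groups in this paper are finite. We write $\pi(G)$ for the set of primes dividing $|G|$ and $\omega(G)$ for the \emph{spectrum} of $G$, the set of orders of its elements. The \emph{Gruenberg--Kegel graph} $\Gamma(G)$ has vertex set $\pi(G)$, and distinct primes $r,s$ are adjacent when $rs\in\omega(G)$. Graphs are always compared as graphs labelled by primes. A group $G$ is \emph{recognizable}, \emph{almost recognizable} or \emph{unrecognizable} if the number of isomorphism types of groups with the graph $\Gamma(G)$ is one, finite or infinite, respectively.

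P.~J.~Cameron and N.~V.~Maslova~\cite{CM} proved that an almost recognizable group is almost simple, and asked for the status of each almost simple group \cite[Problem~1]{CM}. The usual first step in such a problem is to identify the non-abelian composition factor of an unknown group from the given invariant. For the spectrum, the decisive result on classical groups of large dimension is due to A.~V.~Vasil'ev~\cite{V15}, and the recognition problem for simple groups has now been solved~\cite{GSV}.

Much less is known for the graph. Many papers, surveyed in \cite[Section~1]{CM}, identify the composition factor for particular series of classical groups, under strong restrictions on the field or the dimension. Maslova, V.~V.~Panshin and A.~M.~Staroletov~\cite{MPS} decided almost recognizability for the exceptional groups whose graphs have at least three connected components. A.~V.~Zavarnitsine~\cite{Zav} showed that a group whose graph has five components is $E_8(u)$ for some $u$, but this does not identify $u$.

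Even the comparison of simple groups with each other is open. Vasil'ev asked whether the number of simple groups with the same graph is bounded, and conjectured that it is at most four \cite[Problem~16.26]{Kou}. M.~A.~Zvezdina~\cite{Zv} studied the case where one of the groups is alternating, and M.~R.~Zinov'eva~\cite{Zin} the case of two groups of Lie type of the same characteristic.

We address three questions.
\begin{itemize}
\item Does the graph of a classical group determine the non-abelian composition factor?
\item Is the number of simple groups with a given graph bounded?
\item Does the graph of $E_8(q)$ determine $q$?
\end{itemize}

They share an arithmetic difficulty. In $\Gamma(C_n(q))$ with $n$ even, for example, the characteristic cannot be told apart from the odd prime divisors of $q^2-1$. To exclude a group of another characteristic, one has to recover $q$ from the prime divisors of finitely many numbers $q^i\pm1$. This resembles the Erd\H{o}s--Woods problem of recovering $x$ from the prime divisors of $x+1,\dots,x+k$, which M.~Langevin~\cite{Lan} derived from the following statement of Masser and Oesterl\'e~\cite{Oe}. Here $\rad(m)$ is the product of the distinct primes dividing $m$.

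\medskip
\noindent\textbf{The $abc$ conjecture.} \emph{For every $\epsilon>0$ there is a constant $C$ such that $c\le C\rad(abc)^{1+\epsilon}$ for all coprime positive integers $a,b,c$ with $a+b=c$.}
\medskip

A formal proof of this conjecture has recently been reported (see~\cite{Rep}). We have not examined it. \emph{All the results of this introduction therefore carry $abc$ as an explicit hypothesis}; they use no other unproved statement.

The \emph{classical groups with parameter $n$} are the simple groups $\PSL_n^+(q)=\PSL_n(q)$, $\PSL_n^-(q)=\PSU_n(q)$, $B_n(q)$, $C_n(q)$, $D_n(q)$ and ${}^2D_n(q)$. If $S$ is $B_n(q)$ or $C_n(q)$, let $S^*$ be the other one of these two groups; otherwise put $S^*=S$. It is known that $\Gamma(S^*)=\Gamma(S)$ \cite{VV05}. In section~\ref{s:large}, we answer the first question in large dimension, with no restriction on the field.

\begin{theorem}\label{t:large}
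Assume $abc$. There is a constant $n_0$ with the following property. Let $A$ be an almost simple group whose socle $S$ is classical with parameter $n\ge n_0$, and suppose that some odd vertex of $\Gamma(A)$ is non-adjacent to $2$. If $\Gamma(G)=\Gamma(A)$, then the quotient of $G$ by its solvable radical is almost simple with socle $S$ or $S^*$.
\end{theorem}

The condition on the vertex $2$ holds when $A=S$ (Lemma~\ref{l:t}). When it fails, $A$ is unrecognizable (Lemma~\ref{l:CM}). In particular, Vasil'ev's conjectured bound holds for the graphs of classical groups of large dimension. The theorem also turns the recognition problem for these groups into a question about their own modules and automorphisms.

\begin{cor}\label{c:reduction}
Assume $abc$, and let $S$ be classical with parameter $n\ge n_0$. Then $S$ is unrecognizable if and only if $\Gamma(V\rtimes T)=\Gamma(S)$ for some $T\in\{S,S^*\}$ and some non-zero finite $T$-module $V$. Otherwise every group with the graph $\Gamma(S)$ is almost simple with socle $S$ or $S^*$.
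\end{cor}

In bounded rank, the vertex set alone leaves only boundedly many possibilities. This is proved in section~\ref{s:small}.

\begin{theorem}\label{t:small}
Assume $abc$. For every $l$ there is a constant $k(l)$ such that, for each set $\pi$ of primes, at most $k(l)$ simple groups of Lie type of rank at most $l$ occur as socles of almost simple groups $A$ with $\pi(A)=\pi$.
\end{theorem}

In section~\ref{s:bound}, we combine the two theorems and obtain the following answers to the second question.

\begin{theorem}\label{t:bound}
Assume $abc$. There is an absolute constant $k$ such that, for every graph $\Gamma$ in which some odd vertex is non-adjacent to $2$, the almost simple groups with the graph $\Gamma$ have at most $k$ different socles. In particular:
\begin{itemize}
\item[$(1)$] if $S$ is a non-abelian simple group which is not alternating, then at most $k$ simple groups have the graph $\Gamma(S)$;
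\item[$(2)$] if $G$ is almost recognizable, then the groups with the graph $\Gamma(G)$ have at most $k$ different socles.
\end{itemize}
\end{theorem}

For comparison, the counting arguments of \cite{CM} and \cite{GV} allow $O(|\pi(G)|^3)$ socles in~$(2)$. What remains of Vasil'ev's question is a problem about primes. A connection between alternating groups and Goldbach's conjecture already appears in~\cite{Zv}.

\begin{theorem}\label{t:goldbach}
Assume $abc$. The number of simple groups with the same graph is bounded if and only if the set of sums of two distinct odd primes has bounded gaps.
\end{theorem}

Finally, section~\ref{s:E8} deals with the third question.

\begin{theorem}\label{t:E8}
Assume $abc$. There are only finitely many pairs $q\ne u$ with $\Gamma(E_8(q))=\Gamma(E_8(u))$. Hence $E_8(q)$ is recognizable for all but finitely many $q\equiv0,\pm1\pmod5$.
\end{theorem}

Our constants depend on those in $abc$, and we do not obtain the conjectured value four in small rank. The following problem is the main step that is missing.

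\begin{problem}
Are there only finitely many pairs of simple groups of Lie type which have different characteristics and the same graph?
\end{problem}

\section{Preliminaries}\label{s:prelim}

For a positive integer $m$, let $\pi(m)$ be the set of its prime divisors, and put $\pow(m)=m/\rad(m)$. If $m$ divides $m'$, then $\pow(m)$ divides $\pow(m')$. For an odd prime $r$ not dividing $q$, the multiplicative order of $q$ modulo $r$ is denoted by $e(r,q)$. We write $t(G)$ for the largest size of a coclique in $\Gamma(G)$, and $t(r,G)$ for the largest size of a coclique containing $r$.

\begin{lemma}[\cite{Zs}]\label{l:zs}
For every prime $p$ and every $e\ge7$ there is a prime $z$ with $e(z,p)=e$. Every such prime is greater than $e$.
\end{lemma}

\begin{lemma}[{\cite[Theorems~1.2 and~1.3]{CM}}]\label{l:CM}
A group $G$ is unrecognizable if and only if some group with the graph $\Gamma(G)$ has non-trivial solvable radical. If $G$ is almost recognizable, then all groups with the graph $\Gamma(G)$ are almost simple, and $t(2,G)\ge2$.
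\end{lemma}

\begin{lemma}[{\cite{V05}; see \cite[Section~2]{CM}}]\label{l:vas}
Let $t(G)\ge4$ and $t(2,G)\ge2$, and let $K$ be the solvable radical of $G$. Then $G/K$ is almost simple; let $T$ be its socle. Call a prime \emph{bad} for $G$ if it divides $|K|\cdot|G/K:T|$. Then:
\begin{itemize}
\item[$(1)$] a coclique of size at least $3$ in $\Gamma(G)$ contains at most one bad prime, and $t(T)\ge t(G)-1$;
\item[$(2)$] an odd vertex which is non-adjacent to $2$ is not bad.
\end{itemize}
\end{lemma}

The vertices of $\Gamma(G)$ which are not bad will be called \emph{good} for $G$. They lie in $\pi(T)$, and two of them are adjacent in $\Gamma(G)$ exactly when they are adjacent in $\Gamma(T)$. Moreover, $\Gamma(T)$ is a subgraph of $\Gamma(G)$. We use these remarks without comment.

\begin{lemma}[\cite{VV05,VV11}]\label{l:t}
Let $S$ be a non-abelian simple group which is not alternating. Then $t(2,S)\ge2$. If $S$ is classical with parameter $n$, then $t(S)\le 2n$; otherwise $t(S)\le12$.
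\end{lemma}

Let $S$ be a classical group with parameter $n\ge20$ over the field of order $q=p^f$. As in~\cite{V15}, we attach a number to each odd prime $r\ne p$, and call it the \emph{index} of $r$. It is the multiplicative order modulo $r$ of $\varepsilon q$ if $S=\PSL_n^\varepsilon(q)$, and of $q^2$ in the other cases. A prime of index $i$ divides $q^i-1$ or $q^i+1$, and each index corresponds to at most two values of $e(r,q)$. Primes of index less than $n$ divide $|S|$, while primes of index greater than $n$ do not. By \cite[Theorem~2.5.12]{GLS},
\[
\pi(\Out S)\subseteq\pi\bigl(2f(q^2-1)\bigr),\qquad \pi(\Aut S)\subseteq\pi(S)\cup\pi(f).
\]
We need the following parts of the adjacency criterion.

\begin{lemma}[{\cite[Sections~2--4]{VV05}, with corrections in \cite{VV11}}]\label{l:adj}
Let $S$ be as above. In $(1)$--$(3)$, let $r,s$ be distinct odd primes in $\pi(S)\setminus\{p\}$, of indices $i\le j$.
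\begin{itemize}
\item[$(1)$] If $i+j<n$ or $e(r,q)=e(s,q)$, then $r$ and $s$ are adjacent.
\item[$(2)$] If $i+j>n$ and $i\nmid j$, or if $i=j>n/2$ and $e(r,q)\ne e(s,q)$, then $r$ and $s$ are non-adjacent.
\item[$(3)$] Let $i+j=n$ and $n/3<i<j$. If $S$ is $\PSL_n^\pm(q)$, $B_n(q)$ or $C_n(q)$, then $r$ and $s$ are adjacent. If $e(r,q)=2i$ and $e(s,q)=2j$, then they are adjacent for $S=D_n(q)$ and non-adjacent for $S={}^2D_n(q)$.
\item[$(4)$] The primes $2$ and $p$ are equal or adjacent, and both are adjacent to all primes of index at most $n-2$.
\item[$(5)$] Let $r\in\pi(S)$ have index $a\ge n-1$ and divide $q^a-\delta$, where $\delta=\pm1$. A prime $s\ne r$ which does not divide $q(q^2-1)$ is adjacent to $r$ if and only if it divides $q^a-\delta$.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[(36.2)]{Asch}}]\label{l:HH}
Let $r,s,v$ be distinct primes, where $r$ is odd and is not a Fermat prime. Let an element $x$ of order $r$ act non-trivially on a $v$-group $Q$. Then $x$ fixes a non-zero vector in every faithful $Q\langle x\rangle$-module over the field of order $s$.
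\end{lemma}

\begin{lemma}[{\cite[Lemma~10]{ZM}}]\label{l:split}
If $V$ is an elementary abelian normal subgroup of $H$, then $\omega(V\rtimes(H/V))\subseteq\omega(H)$.
\end{lemma}

The next lemma adapts to the graph an argument with parabolic subgroups which is used in~\cite{V15} for the spectrum.

\begin{lemma}\label{l:radical}
In the situation of Lemma~\ref{l:vas}, suppose that $T$ is classical with parameter $m\ge20$. Then $t(s,G)\le12$ for every $s\in\pi(K)$.
\end{lemma}

\begin{proof}
Let $v$ be the characteristic of $T$, and let $\rho$ be a coclique of $\Gamma(G)$ with $s\in\rho$ and $|\rho|\ge3$. The primes of $\rho\setminus\{s\}$ are good, so they form a coclique of $\Gamma(T)$.

Suppose that $\rho\setminus\{s\}$ contains an odd prime $r\ne v$ which is not a Fermat prime and has index at most $m-2$. By Lemma~\ref{l:adj}(4), $r$ is adjacent to $v$, so $s\ne v$. By the Borel--Tits theorem, some element $\bar x\in T$ of order $r$ lies in a proper parabolic subgroup $P$. It acts non-trivially on $U=O_v(P)$, because $C_T(U)\le U$ (see \cite[Theorems~2.6.5 and~3.1.3]{GLS}).

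Let $V$ be a chief factor of $G$ which lies in $K$ and is an $s$-group, and put $C=C_G(V)$. If $C\not\le K$, then $r$ divides $|C|$, and so $r$ is adjacent to $s$. Hence $C\le K$. The preimage of $U\langle\bar x\rangle$ in $G/C$ is solvable, and $r\nmid|K|$. A Hall $\{v,r\}$-subgroup of this preimage therefore has the form $Q\rtimes\langle x\rangle$, where $Q$ is a $v$-group, $|x|=r$ and $[Q,x]\ne1$. It acts faithfully on $V$. By Lemma~\ref{l:HH}, $r$ is adjacent to $s$, a contradiction.

Thus each prime of $\rho\setminus\{s\}$ is $2$ or $v$, or has index $m-1$ or $m$, or is a Fermat prime. By Lemma~\ref{l:adj}(1), a coclique contains at most two primes of any one index, and at most one prime of index less than $m/2$. The index of a Fermat prime is a power of $2$, and the interval $[m/2,m]$ contains at most two powers of $2$. Therefore $|\rho|\le1+2+4+(1+4)=12$.
\end{proof}

The $abc$ conjecture is used only through the next two lemmas. The first is well known and goes back to J.~H.~Silverman~\cite{Sil}. From now on, $C$ denotes a positive constant which may change from line to line.

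\begin{lemma}\label{l:pow}
Assume $abc$, and let $\epsilon>0$. If $X>1$ is a power of a prime $p$ and $\delta=\pm1$, then $\pow(X-\delta)\le CpX^\epsilon$, where $C$ depends only on $\epsilon$.
\end{lemma}

\begin{proof}
Applied to $1$, $X$ and $X-\delta$, the conjecture gives $X\le C(p\rad(X-\delta))^{1+\epsilon}$. Hence $\rad(X-\delta)\ge X^{1-\epsilon}/(Cp)$, while $X-\delta\le2X$.
\end{proof}

\begin{lemma}\label{l:gap}
Assume $abc$, and let $0<\epsilon\le1/3$. Let $X$ and $Y$ be powers of distinct primes $p$ and $v$, let $x,y$ be positive integers, and let $B\ge\max(x,y,pv)$. Then
\[
\max(X,Y)\le CB^6\bigl(1+|yX-xY|\bigr)^{1+\epsilon},
\]
where $C$ depends only on $\epsilon$.
\end{lemma}

\begin{proof}
Put $w=|yX-xY|$. If $w=0$, then $X\mid x$ and $Y\mid y$, so $\max(X,Y)\le B$. Let $w>0$. Since $X$ and $Y$ are coprime, $c=\gcd(yX,xY)$ divides $xy$. The numbers $yX/c$, $xY/c$, $w/c$ are pairwise coprime, and one of them is the sum of the other two. The largest is at least $\max(X,Y)/B^2$, and the radical of their product is at most $pvxyw\le B^3w$. Hence $\max(X,Y)\le CB^2(B^3w)^{1+\epsilon}\le CB^6w^{1+\epsilon}$.
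\end{proof}

\section{Proofs of Theorem~\ref{t:large} and Corollary~\ref{c:reduction}}\label{s:large}

Let $A$, $S$ and $G$ be as in Theorem~\ref{t:large}, and put $\Gamma=\Gamma(A)=\Gamma(G)$. Let $S$ be defined over the field of order $q=p^f$. Throughout this section $n$ is sufficiently large, independently of $q$, and we apply Lemmas~\ref{l:pow} and~\ref{l:gap} with $\epsilon=1/100$.

For each $e\ge7$ fix a prime $z_e$ with $e(z_e,p)=e$. For $14\le i\le n-1$ we can choose $k\in\{i/2,i,2i\}$ so that $r_i=z_{fk}$ has index $i$. This prime is greater than $2f$ and does not divide $q^2-1$, so it does not divide $|A:S|$. By Lemma~\ref{l:adj}(2), the primes $r_i$ with $n/2<i\le n-1$ form a coclique of $\Gamma$. Thus $t(G)\ge n/2-1$, and Lemma~\ref{l:vas} applies to both $A$ and $G$.

Let $K$ be the solvable radical of $G$ and let $T$ be the socle of $G/K$. Then $t(T)\ge n/2-2$. By Lemma~\ref{l:t}, either $T$ is alternating, or it is classical with parameter $m\ge n/5$.

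\begin{lemma}\label{l:notalt}
The group $T$ is not alternating.
\end{lemma}

\begin{proof}
Suppose that $T=A_m$. Two distinct odd primes in $\pi(T)$ are adjacent in $\Gamma(T)$ exactly when their sum is at most $m$. Take three primes $r_i$ with $n/2<i\le0.6n$. At least two of them are good for $G$, and these two are non-adjacent. Since $r_i\le q^i+1$, we get
\begin{equation}\label{e:m}
m<2q^{0.6n}+2 .
\end{equation}

By the prime number theorem, there are three primes $j$ with $0.9n<j<n$. Put $\delta=\varepsilon$ if $S=\PSL_n^\varepsilon(q)$, and $\delta=1$ otherwise. For each of the three values of $j$, let $P_j$ be the set of primes which divide $q^j-\delta$ but not $2f(q^2-1)$. These primes are good for $A$, have index $j$, and share the same value of $e(\,\cdot\,,q)$. Hence each $P_j$ is a clique of $\Gamma$, and no edge joins two different sets $P_j$. As $2f(q^2-1)<q^3$, Lemma~\ref{l:pow} and~\eqref{e:m} give
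\[
\prod_{s\in P_j}s\ \ge\ q^{0.99j-4}/C\ >\ q^{0.8n}\ >\ m .
\]

By Lemma~\ref{l:vas}(1), at least two of the sets $P_j$ consist of primes which are good for $G$. Such primes are at most $m$, so each of these two sets has at least two elements. It is a clique of $\Gamma(T)$, and therefore contains a prime less than $m/2$. We obtain primes less than $m/2$ in two different sets $P_j$. They are adjacent in $\Gamma(T)$, a contradiction.
\end{proof}

So $T$ is classical with parameter $m\ge n/5$, over a field of order $u=v^g$, say. Put
\[
E=2fq\prod_{i=1}^{19}(q^{2i}-1)\cdot 2gu(u^2-1).
\]
Since $2f\le q$ and $2g\le u$, we have $E\le q^{382}u^4$.

\begin{lemma}\label{l:good}
A prime which does not divide $E$ lies in $\pi(S)$ if and only if it lies in $\pi(T)$. The graphs $\Gamma(S)$, $\Gamma(T)$ and $\Gamma$ induce the same graph on these primes, and each of them is good for both $A$ and $G$.
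\end{lemma}

\begin{proof}
Let $s$ be a vertex of $\Gamma$ with $s\nmid E$. Then $s$ divides neither $|\Out S|$ nor $|\Out T|$. In particular, it is good for $A$, and it has index $i\ge20$ with respect to $S$.

Among the numbers $j=n-19,\dots,n-1$, at most one is a multiple of $i$. Each of the others satisfies $i+j>n$, and it does not divide $i$ because $j>n/2$. By Lemma~\ref{l:adj}(2), $s$ and the corresponding primes $r_j$ form a coclique of $\Gamma$ of size at least $19$. Lemma~\ref{l:radical} now shows that $s\nmid|K|$. So $s$ is good for $G$ as well, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:char}
We have $v=p$.
\end{lemma}

\begin{proof}
Let $r$ be an odd vertex of $\Gamma$ which is non-adjacent to $2$. By Lemma~\ref{l:vas}(2), $r$ is good for both $A$ and $G$. By Lemma~\ref{l:adj}(4), it differs from $p$ and $v$, and it has index $a\ge n-1$ with respect to $S$ and index $b\ge m-1$ with respect to $T$. Put
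\[
X=q^a,\qquad Y=u^b,\qquad Z=\max(X,Y),
\]
and choose $\delta,\delta'\in\{\pm1\}$ so that $r$ divides $X-\delta$ and $Y-\delta'$.

Let $s\ne r$ be a prime not dividing $E$. By Lemma~\ref{l:good}, $s$ is adjacent to $r$ in $\Gamma(S)$ if and only if it is adjacent to $r$ in $\Gamma(T)$. Applying Lemma~\ref{l:adj}(5) to both groups, we see that
\begin{equation}\label{e:same}
\pi(X-\delta)\setminus\pi(E)=\pi(Y-\delta')\setminus\pi(E).
\end{equation}
The number $E$ is small compared with $Z$:
\[
E\le Z^{382/a+4/b}\le Z^{1/20}.
\]

Write $X-\delta=x\Delta$ and $Y-\delta'=y\Delta$, where $\Delta=\gcd(X-\delta,Y-\delta')$. By~\eqref{e:same}, $\rad(X-\delta)$ divides $E\Delta$. Hence, by Lemma~\ref{l:pow},
\[
x\le E\pow(X-\delta)\le CEpZ^{0.01}\le CE^2Z^{0.01}\le CZ^{0.11}.
\]
The same bound holds for $y$, and also for $pv$, which divides $E$. So $B=\max(x,y,pv)\le CZ^{0.11}$. From $y(X-\delta)=x(Y-\delta')$ we get
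\[
|yX-xY|=|y\delta-x\delta'|\le2B .
\]
If $p\ne v$, then Lemma~\ref{l:gap} gives $Z\le CB^8\le CZ^{0.88}$. This is impossible for large $n$, because $Z\ge2^{n-1}$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t:large}.}
It remains to identify $T$, which we do by Artin's method~\cite{Art}. For a classical group $L$ of characteristic $p$ and large parameter, let $e_1(L)>e_2(L)$ be the two largest values of $e$ with $z_e\in\pi(L)$. Put $h=e_1-e_2$ and $N=e_1/h$. The order formulas give the following table, where $n'$ is the largest odd integer not exceeding $n$.
\[
\begin{array}{|l|c|c|c|c|}
\hline
L\ \text{(over the field of order $p^f$)} & e_1 & e_2 & h & N\\ \hline
\PSL_n & fn & f(n-1) & f & n\\
\PSU_n & 2fn' & 2f(n'-2) & 4f & n'/2\\
B_n,\ C_n,\ {}^2D_n & 2fn & 2f(n-1) & 2f & n\\
D_n & 2f(n-1) & 2f(n-2) & 2f & n-1\\ \hline
\end{array}
\]
In particular, $fn\le e_1(S)\le2fn$ and $e_1(T)\ge gm$. Since $\pi(T)\subseteq\pi(S)\cup\pi(f)$ and $z_e>e$, we have $e_1(T)\le2fn$. Hence $g\le10f$.

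Now let $e\ge e_1(S)/10$. Then $e>40f$ and $e>2g$, so $z_e$ does not divide $E$. By Lemma~\ref{l:good},
\begin{equation}\label{e:top}
\text{the primes $z_e$ with $e\ge e_1(S)/10$ induce the same graph in $\Gamma(S)$ and $\Gamma(T)$.}
\end{equation}
It follows that $S$ and $T$ have the same $e_1$ and $e_2$, and hence the same $h$ and $N$.

Suppose that $N$ is not an integer. Then each of $S,T$ is $\PSU_{n'}(q)$ or $\PSU_{n'+1}(q)$. Put $i=(n'-1)/2$ and $j=(n'+3)/2$. The primes $r_i,r_j$ are among those in~\eqref{e:top}. By Lemma~\ref{l:adj}(2,3), they are adjacent for $\PSU_{n'+1}(q)$ and non-adjacent for $\PSU_{n'}(q)$. So $T\cong S$.

Suppose that $N$ is an integer. If $h$ is odd, then both groups are $\PSL_N(p^h)$. If $h$ is even, put $q_0=p^{h/2}$. Then $S$ and $T$ belong to the list
\[
\PSL_N(q_0^2),\qquad D_{N+1}(q_0),\qquad {}^2D_N(q_0),\qquad B_N(q_0),\qquad C_N(q_0).
\]
For $k\ge N/3$ put $y_k=z_{kh/2}$. Then $e(y_k,q_0)=k$, and $y_k$ is among the primes in~\eqref{e:top}. Lemma~\ref{l:adj}(1--3) gives three tests.
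\begin{itemize}
\item Let $i$ be odd with $N/2+1<i<N$. Then $y_i$ and $y_{2i}$ are adjacent for the first group of the list, and for none of the other four.
\item Let $i+j=N+1$ with $N/3+1<i<j$. Then $y_{2i}$ and $y_{2j}$ are adjacent for the second group, and for none of the last three.
\item Let $i+j=N$ with $N/3<i<j$. Then $y_{2i}$ and $y_{2j}$ are non-adjacent for the third group, and adjacent for the last two.
\end{itemize}
By~\eqref{e:top}, $T$ is isomorphic to $S$ or $S^*$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{c:reduction}.}
If such a module exists, then $S$ is unrecognizable by Lemma~\ref{l:CM}. Now let $\Gamma(G)=\Gamma(S)$, and let $K$ be the solvable radical of $G$. By Lemma~\ref{l:t} and Theorem~\ref{t:large}, $G/K$ is almost simple with socle $T\in\{S,S^*\}$. Suppose that $K\ne1$. Let $H$ be the preimage of $T$ in $G$, and let $V=K/K_1$ be a chief factor of $H$. Then $V$ is a non-zero $T$-module, and Lemma~\ref{l:split} applied to $H/K_1$ gives
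\[
\Gamma(T)\subseteq\Gamma(V\rtimes T)\subseteq\Gamma(G)=\Gamma(S)=\Gamma(T).
\]
Thus, if no such module exists, every group with the graph $\Gamma(S)$ is almost simple with socle $S$ or $S^*$. In that case $S$ is almost recognizable. \hfill$\Box$

\section{Proof of Theorem~\ref{t:small}}\label{s:small}

There are finitely many Lie types of rank at most $l$, so we may fix one of them. In this section the constants depend only on that type. Let $F$ be the product of the distinct cyclotomic polynomials which divide the order polynomial of the type, and let $d$ be its degree. Choose $M$ so that $F(t)$ divides $t^M-1$.

Call a prime power $q=p^f$ \emph{admissible} if the simple group of our type over the field of order $q$ is the socle of an almost simple group $A$ with $\pi(A)=\pi$. By \cite[Theorem~2.5.12]{GLS}, an admissible $q$ satisfies
\begin{equation}\label{e:pi}
\pi\bigl(pF(q)\bigr)\subseteq\pi\subseteq\pi\bigl(6fpF(q)\bigr).
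\end{equation}
We have to bound the number of admissible $q$.

\begin{lemma}\label{l:samechar}
Each prime has at most three admissible powers.
\end{lemma}

\begin{proof}
Let $p^f$ and $p^g$ be admissible, with $g<f$. Let $i\ge2$ be the largest order of a root of $F$. If $fi\ge7$, take a prime $z$ with $e(z,p)=fi$. It divides $F(p^f)$, and so lies in $\pi$. But it does not divide $F(p^g)$, because $gi<fi$, and it does not divide $6gp$, because $z>fi$. This contradicts~\eqref{e:pi}. Hence $fi\le6$, and so $f\le3$.
\end{proof}

\begin{lemma}\label{l:cross}
If $q=p^f$ and $u=v^g$ are admissible and $p\ne v$, then $\max(q,u)\le C(pv)^{16}$.
\end{lemma}

\begin{proof}
We may assume that $q>u$. Put $\epsilon=1/(2d+30)$. Write $F(q)=x\Delta$ and $F(u)=y\Delta$, where $\Delta=\gcd(F(q),F(u))$. By~\eqref{e:pi}, $\rad(F(q))$ divides $6gv\Delta$. Lemma~\ref{l:pow}, with $\epsilon/M$ in place of $\epsilon$, gives
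\[
\pow(F(q))\le\pow(q^M-1)\le Cpq^\epsilon .
\]
Since $f,g\le\log_2q\le Cq^\epsilon$, we obtain
\[
x\le6gv\pow(F(q))\le Cpvq^{2\epsilon}.
\]
The same argument bounds $y$. Thus $B=\max(x,y,pv)\le Cpvq^{2\epsilon}$.

The polynomial $F$ is monic, and $yF(q)=xF(u)$. Therefore $|yq^d-xu^d|\le CBq^{d-1}$. By Lemma~\ref{l:gap},
\[
q^d\le CB^8q^{(d-1)(1+\epsilon)}\le C(pv)^8q^{d-1+(d+15)\epsilon}=C(pv)^8q^{d-1/2},
\]
and the lemma follows.
\end{proof}

Suppose that exactly $c\ge2$ primes have an admissible power. Let $v<p$ be the two smallest of them, and let $q=p^f$ be admissible. By Lemma~\ref{l:cross}, $q\le Cp^{32}$. All $c$ primes lie in $\pi$, and $c-1$ of them are at least $p$. By~\eqref{e:pi},
\[
p^{c-1}\le6fpF(q)\le Cq^{d+2}\le Cp^{32(d+2)}.
\]
As $p\ge2$, this bounds $c$. By Lemma~\ref{l:samechar}, the number of admissible prime powers is bounded as well. \hfill$\Box$

\section{Proofs of Theorems~\ref{t:bound} and~\ref{t:goldbach}}\label{s:bound}

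\noindent\textbf{Proof of Theorem~\ref{t:bound}.}
Let $r$ be an odd vertex of $\Gamma$ which is non-adjacent to $2$. If one of the socles is a classical group $S$ with parameter at least $n_0$, then by Theorem~\ref{t:large} every socle is $S$ or $S^*$.

Otherwise all the socles of Lie type have bounded rank, and Theorem~\ref{t:small} bounds their number. The sporadic groups, the Tits group, $A_5$ and $A_6$ contribute at most $29$ socles. Finally, if $A_m$ with $m\ge7$ is a socle, then $r\le m$ and $A_m$ has no element of order $2r$. Hence $r\le m\le r+3$, which leaves at most four values of $m$.

Statements $(1)$ and $(2)$ follow from Lemmas~\ref{l:t} and~\ref{l:CM}, respectively. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{t:goldbach}.}
By Theorem~\ref{t:bound}(1), it suffices to decide when the number of alternating groups with the same graph is bounded. Let $\mathcal G$ be the set of sums of two distinct odd primes, and let $\mathcal J$ be the set of $m\ge10$ with $\Gamma(A_m)\ne\Gamma(A_{m-1})$. The graphs $\Gamma(A_m)$ increase with $m$, so the number in question is bounded exactly when $\mathcal J$ has bounded gaps.

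Distinct odd primes $r,s$ are adjacent in $\Gamma(A_m)$ if and only if $r+s\le m$, and $r$ is adjacent to $2$ if and only if $r+4\le m$. Hence an integer $m\ge10$ lies in $\mathcal J$ if and only if $m\in\mathcal G$, or $m$ is prime, or $m-4$ is prime. In the second case $m+3\in\mathcal G$, and in the third case $m-1\in\mathcal G$. So $\mathcal J$ has bounded gaps if and only if $\mathcal G$ has. \hfill$\Box$

\section{Proof of Theorem~\ref{t:E8}}\label{s:E8}

Let $S=E_8(q)$, where $q=p^f$, and let $R_i$ be the set of primes $s>5$ with $e(s,q)=i$. Every prime greater than $5$ in $\pi(S)\setminus\{p\}$ lies in a set $R_i$ with
\[
i\in\{1,2,3,4,6\}\cup I,\qquad\text{where}\quad I=\{5,7,8,9,10,12,14,15,18,20,24,30\}.
\]
The adjacency criterion for $E_8(q)$ \cite{VV05,VV11} gives the following. Each $R_i$ is a clique. The sets $R_i$ with $i\in I$ are non-empty, and no edge joins two of them. The non-neighbours of $p$, or of a prime in $R_1\cup R_2$, are the primes in $R_{15}\cup R_{20}\cup R_{24}\cup R_{30}$. For a prime in $R_3$, $R_4$ or $R_6$, the non-neighbours are these primes together with the sets $R_i$ for $i$ in
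\[
\{7,10,14,18\},\qquad\{7,9,14,18\},\qquad\{5,7,9,14\},
\]
respectively.

Put $H(t)=(t^2+1)(t^4+t^2+1)$. For a prime $s>5$ in $\pi(S)$ we conclude that
\begin{equation}\label{e:E8}
t(s,S)=5\iff s\mid q(q^2-1),\qquad t(s,S)=9\iff s\mid H(q),
\end{equation}
and $t(s,S)\ge12$ in all other cases.

Now suppose that $\Gamma(E_8(q))=\Gamma(E_8(u))$, where $u=v^g<q$. Let $s>5$ be a prime divisor of $(q^2-1)H(q)$ other than $v$. By~\eqref{e:E8}, either $s$ divides both $H(q)$ and $H(u)$, or $q^2\equiv u^2\equiv1\pmod s$. In both cases $s$ divides the positive integer $H(q)-H(u)$. Hence
\[
\rad\bigl((q^2-1)H(q)\bigr)\le30vH(q)\le Cvq^6 .
\]
On the other hand, $(q^2-1)H(q)$ divides $q^{12}-1$. By Lemma~\ref{l:pow}, its radical is at least $q^{8-1/4}/(Cp)$. Therefore $q^{7/4}\le Cpv$.

If $f\ge2$ or $g\ge2$, then $pv\le q^{3/2}$, and so $q$ is bounded. Let $q=p$ and $u=v$. If $p>5$, then~\eqref{e:E8} shows that $p$ divides $v(v^2-1)$. Since $v<p$, this forces $p=v+1$, which is impossible. So $q$ is bounded in all cases.

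Finally, if $q\equiv0,\pm1\pmod5$, then $\Gamma(E_8(q))$ has five connected components. By~\cite{Zav}, every group with this graph is isomorphic to $E_8(u)$ for some $u$. The second assertion of the theorem follows. \hfill$\Box$

\end{document}
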